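\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{times,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{corD}{Corollary D}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathcal T}
\newcommand{\dv}{\operatorname{div}}

\title{\bf A short proof of uniqueness for the\\ spherical $p$-harmonic eigenvalue problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that a positive $p$-harmonic function $r^{-\beta}\omega(\sigma)$ in a cone $C_S$, with $\omega\in W^{1,p}_0(S)$, is determined up to a constant factor by the sign of $\beta$. Gkikas and V\'eron obtained this for Lipschitz $S$ from the boundary theory of Lewis and Nystr\"om. The present proof rests on two test functions, Sobolev's inequality and the strong maximum principle, and it needs no assumption on the spherical domain $S$.
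\end{abstract}

\tableofcontents

\section{Introduction}

Fix $N\ge2$, $1<p<\infty$ and a domain $S\subset S^{N-1}$, and put $C_S=\{r\sigma: r>0,\ \sigma\in S\}$. A separable function $r^{-\beta}\omega(\sigma)$ is $p$-harmonic in $C_S$, with zero lateral boundary values, exactly when $(\beta,\omega)$ solves the \emph{spherical $p$-harmonic eigenvalue problem}
\begin{equation}\label{P}
\begin{aligned}
-\dv'\Big((\beta^2\omega^2+|\nabla'\omega|^2)^{\frac{p-2}2}\nabla'\omega\Big)
&=(p-1)\beta(\beta-\beta_0)(\beta^2\omega^2+|\nabla'\omega|^2)^{\frac{p-2}2}\omega&&\text{in }S,\\
\omega&=0&&\text{on }\partial S.
\end{aligned}
\end{equation}
Here $\beta_0=\frac{N-p}{p-1}$, the primes indicate differentiation on the sphere, and the boundary condition means $\omega\in W^{1,p}_0(S)$. These functions model the behaviour of solutions at a conical boundary point, regular for $\beta<0$ and singular for $\beta>0$. The planar problem was integrated by Krol' \cite{Kr} and by Kichenassamy and V\'eron \cite{KV}. The following result goes back to Tolksdorf \cite{To}. Porretta and V\'eron \cite{PV} gave another proof, covering both signs.

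\begin{thmA}
Let $S\subsetneq S^{N-1}$ be smooth. Problem \eqref{P} has a positive solution in $C^1(\overline S)$ for exactly one $\beta>0$ and exactly one $\beta<0$. In each case the solution is unique up to a constant factor.
\end{thmA}

Fix one of the two signs and write $\beta_S$ for the corresponding exponent. Gkikas and V\'eron \cite{GV}, working with $\beta>0$, passed to non-smooth domains by means of an exhaustion of $S$ by smooth domains $S_k$ with $\overline S_k\subset S_{k+1}$. We include a brief proof of their existence theorem, for either sign.

\begin{thmB}
Suppose that $S^{N-1}\setminus S$ has positive $(1,p)$-capacity. Then $|\beta_{S_k}|$ decreases, the limit $\beta_S=\lim\beta_{S_k}$ is not zero, and \eqref{P} has a bounded positive solution with $\beta=\beta_S$.
\end{thmB}

The main results of \cite{GV} are that, for Lipschitz $S$, the exponent is unique \cite[Th.~D]{GV} and positive solutions are proportional \cite[Th.~E]{GV}. The proofs use the boundary Harnack inequality and the boundary gradient estimates of Lewis and Nystr\"om \cite{LN}, a deformation joining the two solutions, and a decay of oscillation for the linearized equation. The uniqueness proof of Akman, Lewis and Vogel \cite{ALV}, for more general operators in circular cones, also goes through boundary Harnack inequalities. The purpose of this article is to give a direct proof, which turns out to work in every domain.

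\begin{thmC}
Let $S$ be any domain of $S^{N-1}$. Let $\omega,\omega'\in W^{1,p}_0(S)$ be positive solutions of \eqref{P} with exponents $\beta,\beta'$, where $\beta\beta'>0$. Then $\beta=\beta'$, and $\omega/\omega'$ is constant.
\end{thmC}

The case $\beta=0$ is trivial: testing \eqref{P} with $\omega$ shows that $\omega$ is constant. The statement of \cite[Th.~D]{GV} also involves smooth domains $S'_k$ with $\overline{S'_{k+1}}\subset S'_k$ and $\bigcap_kS'_k=\overline S$. We recover that part too.

\begin{corD}
If $S$ is Lipschitz, then $\beta_{S'_k}\to\beta_S$.
\end{corD}

The obstacle in Theorem C is that $\sup\omega/\omega'$ might be infinite, or be approached only at $\partial S$. We show that, for equal exponents, every nonempty set $\{\omega>k\omega'\}$ has measure at least $c(N,p,\beta)>0$ (Proposition \ref{key}). The supremum is therefore attained inside $S$, where the strong maximum principle applies. The whole proof consists of Section \ref{est}, which is standard, and Section \ref{uniq}. It uses neither Theorem A nor Theorem B.

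Combining a maximum principle in sets of small measure with the strong maximum principle is familiar from the linear theory of Berestycki, Nirenberg and Varadhan \cite{BNV}. Comparison in small sets for the $p$-Laplacian is due to Damascelli \cite{Da} and to Damascelli and Sciunzi \cite{DS}, who use a Poincar\'e inequality with weight $|\nabla u|^{p-2}$. Those results assume bounded gradients, which we do not have. Instead we control the weight by a Picone-type test function, the usual device for deriving a Hardy inequality from a positive solution. Hara \cite{Ha} has recently combined the test functions $(u-kv)_+$, a Hardy inequality of this kind and a De Giorgi iteration to prove the boundary Harnack principle in uniform domains. That principle bounds the quotient but does not say that it is constant. The use of a power of $\omega$ to compare two exponents is taken from \cite{GV}.

\section{Existence}

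\subsection{Estimates}\label{est}

For a given exponent $\beta$, set
\[
Dw=\nabla'w-\beta w\sigma,\qquad A(X)=|X|^{p-2}X,\qquad \gamma=p\beta+p-N.
\]
Thus $Dw$ is the Euclidean gradient of $r^{-\beta}w$ at $r=1$, and $|Dw|^2=\beta^2w^2+|\nabla'w|^2$. Since $\gamma-\beta=(p-1)(\beta-\beta_0)$, the weak form of the equation in \eqref{P} is $\T(\omega,\phi)=0$, where
\[
\T(w,\phi)=\int_S\langle A(Dw),\,D\phi+\gamma\phi\sigma\rangle\,dS.
\]
We call $w\in W^{1,p}_{loc}(S)$ a \emph{solution} (a \emph{subsolution}) if $\T(w,\phi)=0$ (if $\T(w,\phi)\le0$) for all $0\le\phi\in C_0^\infty(S)$. When $w\in W^{1,p}(S)$, every $0\le\phi\in W^{1,p}_0(S)$ is admissible. For $\psi\in C_0^\infty(C_S)$, an integration by parts in $r$ gives
\[
\int_{C_S}\langle A(\nabla(r^{-\beta}w)),\nabla\psi\rangle\,dx
=\T\Big(w,\int_0^\infty r^{\beta-\gamma-1}\psi(r\,\cdot)\,dr\Big).
\]
Hence $w$ is a (sub)solution if and only if $r^{-\beta}w$ is a weak (sub)solution of the $p$-Laplace equation in $C_S$.

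We use the following classical facts, in which $B\subset\R^N$ is a ball.
\begin{itemize}
\item[(a)] If $U\ge0$ and $\Delta_pU\ge0$ weakly in $2B$, then $\|U\|_{L^\infty(B)}\le C\|U\|_{L^p(2B)}$. A nonnegative $p$-harmonic function in a domain is positive or identically zero \cite[Ch.~3 and 6]{HKM}.
\item[(b)] If $\Delta_pU=0$ in $2B$, then $\|U\|_{C^{1,\alpha}(B)}\le C\|U\|_{L^\infty(2B)}$ for some $\alpha=\alpha(N,p)>0$ \cite{DB,To2}. In particular, solutions belong to $C^1(S)$.
\item[(c)] Let $\mathbf B$ be a continuous field of positive definite matrices in a domain. If $0\le W\in C^1$ and $\dv(\mathbf B\nabla W)\le0$ weakly, then $W>0$ or $W\equiv0$ \cite[Th.~8.19]{GT}.
\item[(d)] If $M=|X|+|Y|>0$, then, by \cite[Lemma 2.1]{Da},
\begin{gather*}
\langle A(X)-A(Y),X-Y\rangle\ge c_pM^{p-2}|X-Y|^2,\\
|A(X)-A(Y)|\le C_pM^{p-2}|X-Y|.
\end{gather*}
\item[(e)] Let $1\le q<\infty$, $g\in W^{1,q}(S)$ and $0\le g\le g_0\in W^{1,q}_0(S)$. Then $g\in W^{1,q}_0(S)$. (Approximate $g$ by $\min\{g,(\phi_n)_+\}$, where $C_0^\infty(S)\ni\phi_n\to g_0$.)
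\end{itemize}

\begin{lemma}\label{bound}
A nonnegative solution $\omega\in W^{1,p}_0(S)$ satisfies
\[
\|\nabla'\omega\|_{L^p}+\|\omega\|_{L^\infty}\le C\|\omega\|_{L^p},
\]
where $C$ depends only on $N$, $p$ and a bound for $|\beta|$.
\end{lemma}

\begin{proof}
From $\T(\omega,\omega)=0$ and H\"older's inequality, $\|D\omega\|_{L^p}\le|\gamma|\,\|\omega\|_{L^p}$. Next, let $0\le\phi\in C^\infty(S^{N-1})$ and test with $\phi\min\{1,\omega/\epsilon\}$. The term containing the gradient of the minimum is nonnegative. Dropping it and letting $\epsilon\to0$, we find that $\omega$, extended by zero, is a subsolution on the whole sphere. Now apply (a) to $r^{-\beta}\omega$.
\end{proof}

\begin{lemma}\label{touch}
Let $\omega,\omega'$ be positive solutions in $S$ with exponents $\beta\ne0$ and $\beta'=\theta\beta$, where $\theta\ge1$. No boundary condition is imposed. Then $\omega^\theta$ is a subsolution for the exponent $\beta'$. If $\omega^\theta/\omega'$ attains its supremum in $S$, then $\theta=1$ and $\omega/\omega'$ is constant.
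\end{lemma}

\begin{proof}
Put $U=r^{-\beta}\omega$. Since $A(\nabla U^\theta)=\theta^{p-1}U^{(\theta-1)(p-1)}A(\nabla U)$, we have, weakly,
\begin{equation}\label{power}
\Delta_p(U^\theta)=\theta^{p-1}(\theta-1)(p-1)\,U^{(\theta-1)(p-1)-1}|\nabla U|^p\ge0.
\end{equation}
This is the first assertion. Suppose the supremum $m$ is attained, and put $V=mr^{-\beta'}\omega'$. Then $W=V-U^\theta$ is nonnegative, vanishes at a point, and satisfies
\[
\dv(\mathbf B\nabla W)\le0,\qquad \mathbf B=\int_0^1A'\big((1-s)\nabla U^\theta+s\nabla V\big)\,ds.
\]
The argument of $A'$ has radial component $-\beta'r^{-1}((1-s)U^\theta+sV)\ne0$, so $\mathbf B$ is continuous and positive definite. By (c), $U^\theta=V$. Hence $U^\theta$ is $p$-harmonic. As $\nabla U\neq0$, \eqref{power} forces $\theta=1$.
\end{proof}

\subsection{Approximations from inside and from outside}\label{approx}

The exponents in Theorem A are monotone: if $G,G'$ are smooth and $\overline G\subset G'$, then $|\beta_{G'}|<|\beta_G|$. Otherwise let $\omega_G,\omega_{G'}$ be the corresponding solutions and $\theta=\beta_{G'}/\beta_G\ge1$. The quotient $\omega_G^\theta/\omega_{G'}$ is continuous on $\overline G$, positive in $G$ and zero on $\partial G$, which contradicts Lemma \ref{touch}.

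\begin{proof}[Proof of Theorem B]
By monotonicity $\beta_{S_k}$ has a limit $\beta$. Normalize the solutions $\omega_k$ in $S_k$ by $\|\omega_k\|_{L^p}=1$ and extend them by zero. By Lemma \ref{bound} and (b), a subsequence converges weakly in $W^{1,p}(S^{N-1})$, strongly in $L^p(S^{N-1})$, and in $C^1_{loc}(S)$. The limit $\omega\ge0$ is bounded, lies in $W^{1,p}_0(S)$, has $L^p$ norm one, and solves \eqref{P}. It is positive by (a).

If $\beta=0$, then $\int|\nabla'\omega|^p\,dS=\T(\omega,\omega)=0$, so $\omega$ is a nonzero constant on the sphere. There are then $\phi_n\in C_0^\infty(S)$ with $1-\phi_n\to0$ in $W^{1,p}(S^{N-1})$. This means that $S^{N-1}\setminus S$ has zero capacity, contrary to the hypothesis.
\end{proof}

Now let $S$ be Lipschitz. The numbers $|\beta_{S'_k}|$ increase and are bounded by $|\beta_{S_1}|$, so $\beta_{S'_k}\to\hat\beta_S\neq0$. The same compactness argument gives a limit $0\le\hat\omega\in W^{1,p}(S^{N-1})$ with $L^p$ norm one, which is a solution in $S$ and vanishes a.e.\ outside $\overline S$. Since $S$ is Lipschitz, $\partial S$ has measure zero and $\hat\omega\in W^{1,p}_0(S)$. Thus
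\begin{equation}\label{outer}
\hat\omega\ \text{ is a positive solution of \eqref{P} with }\beta=\hat\beta_S.
\end{equation}

\noindent\emph{Remark.} In \cite[Th.~C]{GV}, \eqref{outer} is stated whenever $S$ is the interior of its closure. That condition is too weak, as an example of a classical type shows. Take $p=2$, $N=3$, a hemisphere $H$ and a closed arc $L\subset H$. Fix $\mu$ with $\lambda_1(H)<\mu<\lambda_1(H\setminus L)$, where $\lambda_1$ is the first Dirichlet eigenvalue. Choose disjoint closed discs $K_j\subset H\setminus L$ whose accumulation set is $L$. Since points have zero capacity, they can be taken so small that $H_n=H\setminus(K_1\cup\dots\cup K_n)$ has $\lambda_1(H_n)<\mu$ for all $n$. The domain $S=H\setminus(L\cup\bigcup_jK_j)$ is the interior of its closure, and each $S'_k$ contains some $H_n$. So $\hat\beta_S(\hat\beta_S-1)\le\mu<\lambda_1(S)$, and \eqref{outer} fails.

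\section{Uniqueness}\label{uniq}

\subsection{Comparison in sets of small measure}

\begin{proposition}\label{key}
Let $\beta\ne0$. Let $u\in W^{1,p}_0(S)$ be a subsolution and $v\in W^{1,p}(S)$ a solution, both positive and of class $C^1$ in $S$. If $E=\{u>v\}$ is not empty, then $|E|\ge c$, where $c=c(N,p,\beta)>0$.
\end{proposition}

\begin{proof}
Constants depend only on $N,p,\beta$, and we omit $dS$. Put
\[
h=(u-v)_+,\qquad t=\frac hu,\qquad M=|Du|+|Dv|,\qquad \delta=\frac{|Du-Dv|}{M}.
\]
On $E$ we have $Dh=Du-Dv$. Since $|\beta w|\le|Dw|$ for every $w$,
\begin{equation}\label{pt}
0\le t,\delta\le1,\qquad |\beta|u\le M,\qquad |\beta|h\le|Dh|=M\delta\qquad\text{on }E.
\end{equation}
Outside $E$, $h=0$ and $Dh=0$ a.e. We estimate the two finite integrals
\[
I=\int_EM^pt^2,\qquad J=\int_EM^p\delta^2.
\]

\noindent\emph{Step 1: testing with $h$.} By (e), $h\in W^{1,p}_0(S)$, so $\T(u,h)-\T(v,h)\le0$. By (d) and $h=ut$,
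\[
c_pJ\le\int_E\langle A(Du)-A(Dv),Dh\rangle
\le|\gamma|\int_E|A(Du)-A(Dv)|\,h\le C\int_EM^{p-1}\delta\,ut.
\]
The Cauchy--Schwarz inequality gives
\begin{equation}\label{s1}
J\le C\int_EM^{p-2}u^2t^2.
\end{equation}

\noindent\emph{Step 2: testing with $h^2/u$.} The function $\phi=h^2/u=th$ is locally Lipschitz, $0\le\phi\le u$, and on $E$
\[
D\phi=2t\,Dh-t^2Du=(2t-t^2)Dh-t^2Dv.
\]
So $\phi\in W^{1,p}_0(S)$ by (e). From $\T(v,\phi)=0$ and \eqref{pt},
\[
\int_E|Dv|^pt^2\le\int_E|Dv|^{p-1}\big(2t|Dh|+|\gamma|th\big)\le C\int_EM^pt\delta.
\]
Moreover $M\le2|Dv|+M\delta$ and $t^2\delta^p\le t\delta$, so that $M^pt^2\le C(|Dv|^pt^2+M^pt\delta)$. Hence $I\le C\int_EM^pt\delta\le C\sqrt{IJ}$, and therefore
\begin{equation}\label{s2}
I\le CJ.
\end{equation}

\noindent\emph{Step 3: removing the weight.} By \eqref{s1} and \eqref{s2}, there is $C_1$ such that
\[
I+J\le C_1\int_EM^{p-2}u^2t^2.
\]
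The part of $E$ where $M^2\ge2C_1u^2$ contributes at most $I/2$ to the right-hand side. On the remaining part, $|\beta|u\le M\le\sqrt{2C_1}\,u$, so $M^{p-2}\le Cu^{p-2}$ whatever the sign of $p-2$. Consequently
\begin{equation}\label{s3}
I+J\le C\int_Ef,\qquad\text{where } f=u^pt^2=u^{p-2}h^2.
\end{equation}

\noindent\emph{Step 4: Sobolev's inequality.} The function $f$ is locally Lipschitz and vanishes outside $E$. On $E$, by \eqref{pt},
\[
|\nabla'f|=u^{p-1}\big|2t\nabla'h+(p-2)t^2\nabla'u\big|\le CM^p(t\delta+t^2).
\]
Thus $\|\nabla'f\|_{L^1}\le C(I+J)\le C\|f\|_{L^1}$, by \eqref{s3}. Since $0\le f\le u^p\in W^{1,1}_0(S)$, (e) shows that $f$, extended by zero, belongs to $W^{1,1}(S^{N-1})$. This space embeds in $L^{N/(N-1)}(S^{N-1})$, and so
\[
\|f\|_{L^1}\le|E|^{1/N}\|f\|_{L^{N/(N-1)}}\le C|E|^{1/N}\|f\|_{W^{1,1}}\le C|E|^{1/N}\|f\|_{L^1}.
\]
As $E$ is open and nonempty and $f>0$ there, we may divide by $\|f\|_{L^1}$.
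\end{proof}

\subsection{Uniqueness of the exponent and of the eigenfunction}

\begin{proof}[Proof of Theorem C]
By symmetry we may assume $\theta=\beta'/\beta\ge1$. By Lemma \ref{bound}, $\omega$ is bounded, so $u=\omega^\theta\in W^{1,p}_0(S)$. By Lemma \ref{touch}, $u$ is a subsolution for the exponent $\beta'$.

Let $m=\sup_Su/\omega'\in(0,\infty]$, and let $k_n\uparrow m$ with $0<k_n<m$. Each $k_n\omega'$ is a solution, so by Proposition \ref{key} each of the nonempty sets $\{u>k_n\omega'\}$ has measure at least $c(N,p,\beta')$. These sets decrease and have finite measure, hence they have a common point. At that point $u/\omega'\ge m$. So $m$ is finite and is attained in $S$. By Lemma \ref{touch}, $\beta=\beta'$ and $\omega/\omega'$ is constant.
\end{proof}

\begin{proof}[Proof of Corollary D]
Apply Theorem C to the solution given by Theorem B and the one in \eqref{outer}. It follows that $\hat\beta_S=\beta_S$.
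\end{proof}

\end{document}
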